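# Breakdown of the hot-electron law for variable range hopping under weak irradiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-equilibrium steady state (NESS) of two-dimensional hopping electrons that absorb photons at a small rate $\gamma$ and relax to a cold phonon bath. Simulations have suggested that its conductivity obeys the equilibrium hopping law at the effective temperature $T_{\rm eff}$ of the site occupations. Starting from the many-electron master equation, we prove that this law fails at weak pumping in two settings: the lattice Coulomb glass at strong disorder (Mott regime), and electrons in a rigid Efros–Shklovskii gap. The current is at most of order $\gamma\ln^4(1/\gamma)$, whereas $T_{\rm eff}$ decreases no faster than a power of $1/\ln(1/\gamma)$. The hot-electron law therefore overestimates the conductivity by a power of $1/\gamma$. In the rigid gap the conductivity is at most activated, $\sigma\le\exp(-c/T_{\rm eff})$. In both settings the temperature read from the conductivity is a vanishing fraction of $T_{\rm eff}$. The bounds are uniform in the sample size. The case of a self-consistent Coulomb gap remains open.

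## I. Introduction

A cold Anderson insulator conducts by variable range hopping [1]. In two dimensions, a density of states proportional to $|\varepsilon|^{\nu-1}$ gives

$$\sigma=\sigma_0\exp[-(T_0/T)^y],\qquad y=\frac{\nu}{\nu+2}.\tag{1}$$

Mott's law corresponds to $\nu=1$. The Coulomb gap has $\nu=2$ and gives the Efros–Shklovskii (ES) law [2].

Driven insulators are often described by the hot-electron model (HEM) [3]. It assigns the occupations a Fermi–Dirac form with temperature $T_{\rm eff}$, and predicts

$$\sigma_{\rm HEM}=\sigma_0'\exp[-(T_0/T_{\rm eff})^y].\tag{2}$$

Effective temperatures of this kind account for simulations in strong electric fields [4,5].

Bhandari, Malik and Schechter [6] simulated a Coulomb glass driven by photons. They reported Eq. (2) with $y=1/2$, and with $\sigma_0'\to\sigma_0/2$ for a cold bath. They also found an excess conductivity linear in the intensity and nearly independent of $T$, and asked what happens in the Mott regime. In their formula the temperature $T^\sigma_{\rm eff}$ read from the conductivity satisfies $T^\sigma_{\rm eff}/T_{\rm eff}\to1$ as $T_{\rm eff}\to0$. In irradiated indium oxide, however, the conductance and the memory dip indicate very different amounts of heating [7,8].

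Hopping photoconductivity has a long history [9]. The work closest to ours is the scaling theory of Shklovskii, Fritzsche and Baranovskii [10] for band tails of amorphous semiconductors. There, photoexcited carriers separate by ever longer downward hops, and stop at a length logarithmic in the intensity. We borrow this physical picture. The rigorous results we know of concern equilibrium networks and single-particle walks [11,12].

In this paper we prove bounds on the current and on the occupations in the many-electron NESS, without a mean-field closure. Together they show that Eq. (2) has the wrong exponential order at weak pumping, so that no constant prefactor can repair it.

Section II defines the model, and Sec. III gives two basic estimates. Section IV contains the results and Sec. V discusses their scope. The occupation bounds are proved in the Supplemental Material.

## II. Model

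Consider an $L\times L$ periodic square lattice with $L$ even and $N=L^2$ sites. The occupations are $n_i\in\{0,1\}$. We set $S_i=n_i-\frac12$ and take half filling, $\sum_iS_i=0$. The Hamiltonian is

$$H=\sum_i\phi_iS_i+\frac U2\sum_{i\ne j}v_{ij}S_iS_j .\tag{3}$$

Here $v$ is the periodic (Ewald) form of $1/r$, with Fourier transform $2\pi/|\mathbf q|$ and zero mean. The Hartree energies are $\varepsilon_i=\phi_i+V_i$, where $V_i=U\sum_{j\neq i}v_{ij}S_j$. The $\phi_i$ are independent, with density $\frac\nu2|\phi|^{\nu-1}$ on $[-1,1]$ and $\nu\ge1$. We treat two cases.

- *Coulomb glass:* $\nu=1$ and $U=2/W$. This is the model of Ref. [6] with disorder $W$, in energy units of $W/2$.
- *Rigid gap:* $U=0$. For $\nu=2$ this is the frozen density of states used in the standard derivation of the ES law.

An electron hops from an occupied site $i$ to an empty site $j$ at the rate

$$w_{ij}=K(r_{ij})\left[\min(1,e^{-\Delta E/T})+\gamma\right],\qquad K(r)=e^{-2r/\xi},\tag{4}$$

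$$\Delta E=\varepsilon_j-\varepsilon_i-Uv_{ij}-FX_{ij}.$$

Here $r_{ij}$ is the shortest distance and $X_{ij}=-X_{ji}$ is the displacement along the field $F\ge0$. We set $X_{ij}=0$ when it equals $\pm L/2$. The first term of Eq. (4) describes phonons at temperature $T>0$, and the second describes photons. This is a continuous-time version of the protocol of Ref. [6], with $\gamma$ proportional to the intensity.

Each sample has a unique NESS $\pi$. With $\Gamma_{ij}=\langle n_i(1-n_j)w_{ij}\rangle_\pi$, the current density and conductivity are

$$j=\frac1N\sum_{i,j}\Gamma_{ij}X_{ij},\qquad \sigma=\overline{j}/F,$$

where the bar is the disorder average. As in Ref. [6], $\sigma$ is measured in a small finite field.

A site is *misplaced* if it is occupied with $\varepsilon_i>0$ or empty with $\varepsilon_i<0$. Let $h(\varepsilon)$ be the probability, over the NESS and the disorder, that a site of energy $\varepsilon$ is misplaced. Fermi–Dirac statistics means $h(\varepsilon)=1/(e^{|\varepsilon|/T_{\rm eff}}+1)$.

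## III. Analytical details

Define

$$\lambda=\ln(1/\gamma),\qquad \rho=\xi\lambda/2,\qquad R=4\rho .$$

Then $K(\rho)=\gamma$, and $\sum_{j:\,r_{ij}>R}K(r_{ij})\le C\lambda\gamma^4$. The positive constants $c,C$ depend only on $\xi$ and $\nu$, and may change from line to line. Throughout, $U\le1$, and $\gamma$ lies below a threshold depending only on $\xi$ and $\nu$.

The first estimate controls the long-range potential without any assumption on the state.

**Lemma 1.** *In every half-filled configuration:*

*(a) For each lattice vector $\mathbf r\neq0$ and each $p\ge2$,*
$$N^{-1}\sum_i|V_{i+\mathbf r}-V_i|^p\le(CpU|\mathbf r|)^p .$$
*In particular, $|V_{i+\mathbf r}-V_i|\le CU\lambda|\mathbf r|$ for all but a fraction $\gamma^{10}$ of the sites.*

*(b) At most $N(\frac12+CU)$ sites have both $|V_i|>0.9$ and $S_iV_i<0$.*

*Proof.* Assume $U>0$. Spread each $S_i$ uniformly over its unit cell to obtain $\tilde S$, and put $\tilde V=Uv*\tilde S$. Then $|\nabla|\tilde V=2\pi U\tilde S$, where $|\nabla|=\sqrt{-\nabla^2}$. Hence $\nabla\tilde V$ is $2\pi U$ times a Riesz transform of $\tilde S$. On a torus of any size the Riesz transforms have $L^p$ norm at most $Cp$ for $p\ge2$ [13]. Thus $\|\nabla\tilde V\|_p\le CpUN^{1/p}$.

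Averaging $v_{ij}$ over the two cells changes it by $O(r_{ij}^{-3})$, which is summable. The cell's own charge contributes $O(U)$. So $V_i$ is within $CU$ of the mean of $\tilde V$ over cell $i$. Integrating $\nabla\tilde V$ along $\mathbf r$ now gives the first claim of (a). Markov's inequality with $p=10\lambda$ gives the second.

For (b), let $\psi(V)$ be $V/0.9$ clipped to $[-1,1]$. The operator $|\nabla|$ acts as $|\nabla|f(x)=\int k(x-x')[f(x)-f(x')]dx'$ with an even kernel $k\geq0$. Since $\psi$ is nondecreasing, symmetrization gives $\int\psi(\tilde V)|\nabla|\tilde V\ge0$, that is, $\int\psi(\tilde V)\tilde S\ge0$. By Poincaré's inequality in each cell, replacing $\tilde V$ by $V_i$ costs at most $CUN$. Hence $\sum_i\psi(V_i)S_i\ge-CUN$. The sites in (b) contribute $-\frac12$ each, and all others contribute at most $\frac12$. ∎

The second estimate says that the pump and the field must pay for downward hops. It uses the entropy balance of a master equation [14].

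**Lemma 2.** *Let $0<\Delta\le1$ and $T\le\Delta/4\lambda$. In every sample, the rate per site $a$ of phonon hops with $\Delta E\le-\Delta$ satisfies*

$$a\le C(\gamma+F|j|)/\Delta .\tag{5}$$

*Proof.* Let $t$ denote a transition $n\to n'$, and $\bar t$ its reverse. Let $J_t$ and $I_t=\gamma K\pi(n)$ be its stationary phonon and photon fluxes. Put $\Phi=H+T\ln\pi$, and write $\Phi_t=\Phi(n')-\Phi(n)$. Equation (4) gives
$$T\ln(J_t/J_{\bar t})=FX_t-\Phi_t,$$
and stationarity gives $\sum_t(J_t+I_t)\Phi_t=0$.

The photon flux carries no net current, because $\sum_jK(r_{ij})X_{ij}=0$ and $n_in_j$ is symmetric. Therefore

$$T\sum_tJ_t\ln\frac{J_t}{J_{\bar t}}=NFj+\sum_tI_t\Phi_t .\tag{6}$$

By Lemma 1(a), the $H$ part of the last sum is at most $C\gamma N$. Its $\ln\pi$ part is nonpositive, since $\pi(n)\ln[\pi(n')/\pi(n)]\le\pi(n')-\pi(n)$ and $K$ is symmetric.

On the left of Eq. (6), each pair $\{t,\bar t\}$ contributes $T(J_t-J_{\bar t})\ln(J_t/J_{\bar t})\ge0$. Keep only the pairs counted in $a$. Their reverse rate per site is $a'\le Ce^{-\Delta/T}$. By convexity (the log-sum inequality),

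$$T(a-a')\ln(a/a')\le C\gamma+F|j| .$$

If $a<\gamma$, Eq. (5) is immediate. Otherwise $a'\le a/2$ and $\ln(a/a')\ge\Delta/T-\lambda-C\ge\Delta/2T$, which gives Eq. (5). ∎

## IV. Results

We consider a cold bath and a weak field:

$$L\ge\lambda^3,\qquad T\le c_1\lambda^{-3},\qquad F,\,U\le c_1\lambda^{-4},\tag{7}$$

where $c_1$ is a small constant. For $\nu=1$, the condition on $T$ says that the dark conductivity (1) is smaller than a fixed power of $\gamma$.

**Theorem 1 (current).** *Under conditions (7), $\overline{|j|}\le C\gamma\lambda^4$.*

*Proof.* Call a bond *soft* if $r_{ij}\le R$ and $|\phi_i-\phi_j|\le\delta$, where $\delta=c_0\lambda^{-2}$. Choose $c_0<\frac12$ so that $\nu\delta$ times the number of sites within distance $R$ is at most $1/e$.

Call a bond of length at most $R$ *regular* in a configuration if $|V_j-V_i|\le CU\lambda^2$. By Lemma 1(a), hops over irregular bonds have total rate at most $C\gamma^{10}$ per site. Photon hops and hops longer than $R$ have total rate at most $C\gamma$ per site.

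On a regular bond,

$$|\Delta E-(\phi_j-\phi_i)|\le C(U\lambda^2+F\lambda),\tag{8}$$

which is at most $\delta/2$ when $c_1$ is small. Every remaining hop over a non-soft bond therefore has $|\Delta E|\ge\delta/2$. The upward ones have rate at most $Ce^{-\delta/2T}\le C\gamma^4$. The downward ones obey Lemma 2. So the rate per site $A$ of all hops over non-soft bonds satisfies

$$A\le C\lambda^2(\gamma+F|j|).\tag{9}$$

Soft bonds may be very active, but they form small clusters and carry no net current. We remove them with a cluster test function, as in the equilibrium argument of Ref. [11]. The mean number of self-avoiding soft paths of $k$ steps from a given site is at most $e^{-k}$. Take $k=\lceil2\lambda\rceil$.

Call a soft cluster *small* if it has a root from which all its sites are fewer than $k$ steps away. Every site of any other cluster starts a self-avoiding path of $k$ steps. The fraction $z$ of such sites therefore has $\overline z\le\gamma^2$.

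Set $\chi_i=X_{i,\rm root}$ in small clusters and $\chi_i=0$ elsewhere. Then $|\chi_i|\le kR\le C\lambda^2\ll L$. Stationarity of $\sum_i\chi_in_i$ gives

$$Nj=\sum_{i,j}\Gamma_{ij}(X_{ij}+\chi_j-\chi_i).$$

The bracket vanishes on soft bonds of small clusters. Other soft bonds contribute at most $CNz$. Non-soft bonds contribute at most $N(C\lambda^2A+\gamma)$, where $\gamma$ covers the displacements longer than $R$. By Eq. (9),

$$|j|\le C\lambda^4(\gamma+F|j|)+Cz .$$

For small $c_1$ we have $C\lambda^4F\le\frac12$. Absorbing this term and averaging proves the theorem. ∎

Substituting the result into Eq. (9) also gives

$$\overline A\le C\gamma\lambda^2 .\tag{10}$$

Theorem 1 is the upper half, up to logarithms, of the linear and temperature-independent photoconductivity seen in Ref. [6]. Combined with Eq. (2), it would force $T_{\rm eff}\le C\lambda^{-1-2/\nu}$. The next two theorems show that the occupations are much broader.

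**Theorem 2 (rigid gap).** *Let $U=0$, assume (7), and put $E=\lambda^{-2/\nu}$. Among the sites with $E/2\le|\varepsilon|\le12E$, the mean fraction that is misplaced is at least $c$.*

**Theorem 3 (Coulomb glass).** *Let $\nu=1$. There is a constant $\kappa>4$ with the following property. If $T,F,U\le\lambda^{-\kappa}$ and $L\ge\lambda^\kappa$, then a mean fraction at least $\lambda^{-\kappa}$ of all sites are misplaced and have $|\varepsilon|\ge c\lambda^{-2}$.*

To test the HEM we do not require an exact Fermi function. We accept any $T_{\rm eff}$ for which

$$h(\varepsilon)\le Be^{-|\varepsilon|/T_{\rm eff}}+\gamma^\theta ,\tag{11}$$

with fixed $B\ge1$ and $\theta>0$. The last term allows for a tail of directly excited carriers. We define $T^\sigma_{\rm eff}$ by setting $|\sigma|$ equal to Eq. (1) at that temperature.

**Corollary (failure of the HEM).** *Assume the hypotheses of Theorem 2 or Theorem 3, and let $F\ge\gamma^{1/2}$. Every $T_{\rm eff}$ satisfying (11) obeys the following bounds as $\gamma\to0$, with constants that may also depend on $B,\theta,\sigma_0,T_0$:*

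$$\text{rigid gap:}\qquad T_{\rm eff}\ge c\lambda^{-2/\nu},\qquad \frac{T^\sigma_{\rm eff}}{T_{\rm eff}}\le\frac C\lambda,\qquad |\sigma|\le\exp\left(-cT_{\rm eff}^{-\nu/2}\right);\tag{12}$$

$$\text{Coulomb glass:}\qquad T_{\rm eff}\ge\frac{c}{\lambda^2\ln\lambda},\qquad \frac{T^\sigma_{\rm eff}}{T_{\rm eff}}\le\frac{C\ln\lambda}\lambda .\tag{13}$$

*In both cases, for any fixed $\sigma_0'$ and $T_0$,*

$$\frac{|\sigma|}{\sigma_{\rm HEM}}\le\frac{\gamma^{1-o(1)}}F\longrightarrow0 .\tag{14}$$

*Proof.* Theorem 2 and Eq. (11) give $c\le Be^{-E/2T_{\rm eff}}+\gamma^\theta$. Theorem 3 gives $\lambda^{-\kappa}\le Be^{-c/(\lambda^2T_{\rm eff})}+\gamma^\theta$. The lower bounds on $T_{\rm eff}$ follow.

Consequently $(T_0/T_{\rm eff})^y$ is at most $C\lambda^{2/(\nu+2)}$ in the first case and $C(\lambda^2\ln\lambda)^{1/3}$ in the second. Both are $o(\lambda)$, so $\sigma_{\rm HEM}\geq\gamma^{o(1)}$. Theorem 1 then gives Eq. (14).

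Theorem 1 also gives $|\sigma|\le e^{-\lambda/3}$. Hence $T^\sigma_{\rm eff}\le C\lambda^{-1/y}=C\lambda^{-1-2/\nu}$, which yields the two temperature ratios. The last bound in Eq. (12) follows from $\lambda\ge cT_{\rm eff}^{-\nu/2}$. ∎

For the ES gap, $\nu=2$, Eq. (12) reads $|\sigma|\le e^{-c/T_{\rm eff}}$. The exponent of $1/T_{\rm eff}$ is thus at least $1$, where Eq. (2) has $1/2$. Without a gap it is at least $1/2$, where Eq. (2) has $1/3$.

The field may be any sufficiently high inverse power of $\lambda$, so that $F\rho\ll T_{\rm eff}$. The choice $F=T/10$ of Ref. [6] is covered whenever it meets the stated bounds on $F$.

## V. Discussion

The mechanism behind these results is simple. Photons redistribute electrons among sites about $\rho$ apart as fast as phonons can order them. The Fermi step is therefore smeared over the level spacing in an area $\rho^2$, which depends only logarithmically on the intensity. Transport must be paid for by absorbed energy, which is proportional to the intensity. Equation (1) cannot connect these two quantities.

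Our results answer the question of Ref. [6] about the Mott regime: the HEM fails there at weak pumping. They also show that conductivity and occupation thermometers can disagree by an unbounded factor. This has the sign observed in indium oxide [7,8], where the film of Ref. [8] follows Mott's law. The comparison is only qualitative, since the experiments measure the memory dip and have a small relative photoconductance.

The results have three limitations.

1. We bound $\sigma$ only from above and $T_{\rm eff}$ only from below.
2. We do not control the limit $F\to0$ at fixed $\gamma$.
3. Theorem 3 requires $W\ge2\lambda^\kappa$, with a large, unoptimized $\kappa$. We have not treated $\gamma\to0$ at fixed $W$, where the Coulomb gap adjusts self-consistently. In particular, we do not dispute the data of Ref. [6], taken at $W=2$ over two decades of intensity.

Lemma 2 does hold at $W=2$. At $F=0$ and $T\le\Delta/4\lambda$, it shows that a pair at separation $r$ can release energy $\Delta$ or more with probability at most $C\gamma e^{2r/\xi}/\Delta$. Short pairs are thus far less excited than in a thermal state at a $T_{\rm eff}$ that is only logarithmically small. This speaks against the thermal downward rates used in Ref. [6] to obtain $\sigma_0/2$. We conjecture that the self-consistent glass behaves like the rigid gap, with $T_{\rm eff}\gtrsim U/\rho$ and at most activated conductivity.

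## Supplemental Material: Bounds on the effective temperature

Probabilities below include the disorder average unless stated otherwise. They are invariant under lattice translations because the NESS is unique.

### 1. Rigid gap: proof of Theorem 2

We compare two samples whose ground states differ but whose hopping rates are almost identical. The pump erases their differences faster than the rates can restore them. The two steady states therefore cannot both stay close to their ground states.

*Two samples.* Call a site *free* if $|\phi_i|\le E$ and all other sites within distance $R$ have $|\phi|>2E$. Obtain $\phi'$ by reversing the sign of $\phi$ on every free site. Freeness depends only on the $|\phi_i|$, so $\phi'$ has the same distribution as $\phi$.

On a bond of length at most $R$ with a free end, the energy difference exceeds $E$ in magnitude and has the same sign in both samples. By (7), $FR\le E/2$ and $T\le E/8\lambda$. The downward rates on such a bond therefore agree, and the upward rates differ by at most $\gamma^4K$. Including the long bonds,

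$$\sum_{i,j}|w_{ij}-w'_{ij}|\le CN\lambda\gamma^4 .$$

*Coupling.* We use the basic coupling of exclusion processes [15]. Give each ordered pair $i\to j$ a common Poisson clock of rate $\min(w_{ij},w'_{ij})$. Give it also a private clock of rate $|w_{ij}-w'_{ij}|$, acting only on the sample with the larger rate. A ring moves an electron if $i$ is occupied and $j$ is empty. Start the two samples in a stationary state of this joint process. Its marginals are the two steady states.

A common ring never increases the number of sites on which the samples disagree. It lowers that number by two if it finds $(n_i,n_j)=(1,0)$ in one sample and $(0,1)$ in the other. Call this an *annihilation*. A private ring raises the number by at most two. By stationarity,

$$\text{annihilation rate per site}\le C\lambda\gamma^4 .\tag{S1}$$

*A staircase.* Fix a lattice site $\mathbf z$. Consider six discs of radius $\rho/20$ centered at $\mathbf z+(k\rho,0)$, for $k=0,\dots,5$. Say that $\mathbf z$ has a *staircase* if disc $k$ contains three *special* sites $s_k,g_k^+,g_k^-$ such that:

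- $\phi(s_0)\in[-E,-E/2]$ and $\phi(s_5)\in[E/2,E]$;
- $\phi(s_k)\in[(11-2k)E,(12-2k)E]$ for $1\le k\le4$;
- $\pm\phi(g_k^\pm)\in[11E,12E]$ for all $k$;
- every other site in the disc $\mathcal B$ of radius $10\rho$ about $\mathbf z$ has $|\phi|>13E$.

Each disc contains of order $\lambda^2$ sites, and each energy window has probability of order $E^\nu=\lambda^{-2}$. A staircase therefore has probability at least some constant $p_0>0$.

The sites $s_0$ and $s_5$ are at least $4.9\rho>R$ apart, so both are free. They are the only sites in $\mathcal B$ at which $\phi'\ne\phi$.

*Quiet histories.* Put $\tau=\gamma^{-0.8}$. Given a staircase, call the history on $[0,\tau]$ *quiet* if both of the following hold.

(i) No special site is ever misplaced in either sample.

(ii) No ring acting on the first sample joins two $s$-sites, leads from an $s$-site to an empty site, or leads from an occupied site to an $s$-site.

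Let $m$ be the probability that a given site is misplaced and has $E/2\le|\phi|\le12E$. The probability of a staircase with (i) violated at time $0$ is at most $2|\mathcal B|m$.

Otherwise, the first hop that violates (i) either joins a special site to a non-special one, or joins special sites with energies of opposite sign. In both cases its bond is not soft, since $E>\delta$. By Eq. (10), the mean number of non-soft hops touching $\mathcal B$ is at most

$$C\tau\gamma\lambda^4=C\gamma^{0.2}\lambda^4 .\tag{S2}$$

Now consider (ii) while (i) holds. Rings at an $s$-site that have length at least $0.9\rho$, or go upward in $\phi$, have total rate at most $C\lambda\gamma^{0.9}$. Their mean number is $o(1)$. These include all rings between special sites of different discs.

A shorter downward ring into $s_k$ from an occupied site $i$ must have $\phi_i>13E$. The site $g_k^+$ is empty and lies within $0.1\rho$ of $s_k$. Thus $i\to g_k^+$ is an allowed downward hop over a non-soft bond, and

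$$w_{i s_k}\le\gamma^{-0.1}\,w_{i g_k^+}.$$

By Eq. (S2), the mean number of these rings is at most $C\gamma^{0.1}\lambda^4$. Downward rings from $s_k$ to an empty site are bounded in the same way, using the occupied site $g_k^-$. Hence

$$\Pr(\text{staircase and quiet})\ge p_0-2|\mathcal B|m-o(1).\tag{S3}$$

*Forcing an annihilation.* Add five common rings to a quiet history, on $s_0\to s_1,\dots,s_4\to s_5$ in that time order.

In the first sample they carry the electron from $s_0$ to $s_5$. No original ring interferes: by (ii), each one touching an $s$-site is blocked by the occupation of its other end. In the second sample the added rings do nothing, since $s_0,\dots,s_4$ are empty, and $s_5$ stays occupied. The last added ring is therefore an annihilation.

Each step has length at most $1.1\rho$. The first has common rate at least $\gamma^{2.1}$, supplied by photons. The other four go downward in both samples and have common rate at least $\gamma^{1.1}$.

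These five clocks never ring in a quiet history. By the Poisson law, the modified histories therefore have total probability at least

$$\frac{\tau^5}{5!}\,\gamma^{6.5}\,\Pr(\text{staircase and quiet}).$$

Suppose that $2|\mathcal B|m\le p_0/2$. By Eq. (S3), this probability is then at least $c\gamma^{2.5}$. Sum over $\mathbf z$, noting that an annihilation is counted at most $C\lambda^2$ times. The annihilation rate per site is then at least

$$\frac{c\gamma^{2.5}}{\tau\lambda^2}=c\gamma^{3.3}\lambda^{-2},$$

which contradicts Eq. (S1) for small $\gamma$.

Thus $m\ge c\lambda^{-2}$. The window $E/2\le|\phi|\le12E$ has probability at most $C\lambda^{-2}$, so the theorem follows. ∎

### 2. Coulomb glass: proof of Theorem 3

With interactions, the coupling above no longer contracts. Instead we show that a region without misplaced sites soon acquires one. It does so through a cascade of lengthening hops, of the kind proposed in Ref. [10].

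*Cascades.* Let $\ell_k=\ell_0(3/2)^k$, with $\ell_0$ a large constant. Let $M\le C\ln\lambda$ be the first index with $\ell_M\ge1.2\rho$. Put $E=1/(4\ell_M^2)$, which is of order $\lambda^{-2}$.

For $|\mu|\le0.9$, a *cascade at $\mathbf z$ for the level $\mu$* is a list of sites $a_k,b_k$, $0\le k\le M$, such that:

- $a_k$ and $b_k$ lie within $\ell_k/50$ of $\mathbf z+(\ell_k,0)$ and $\mathbf z-(\ell_k,0)$, respectively;
- $\phi(a_k)-\mu$ and $\mu-\phi(b_k)$ lie in $[\ell_k^{-2},2\ell_k^{-2}]$;
- every unlisted site within $0.9\ell_k$ of $a_k$ or $b_k$ has $|\phi-\mu|>3\ell_k^{-2}$.

The energies $\phi(a_k)$ decrease with $k$, and the $\phi(b_k)$ increase. Consecutive sites on either side are at most $0.55\ell_k$ apart. Every $b$-site is farther than $0.9\ell_k$ from $a_k$, and conversely.

The third condition makes different lists mutually exclusive. There are at least $\prod_kc\ell_k^4$ possible lists. Each occurs with probability at least

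$$\prod_k\tfrac14\ell_k^{-4}\,(1-3\ell_k^{-2})^{C\ell_k^2}.$$

A cascade therefore exists with probability at least $c^{M+1}\ge\lambda^{-\alpha}$, for a constant $\alpha>0$. Its existence depends only on the sites within distance $R$ of $\mathbf z$.

*Typical blocks.* Set

$$D=\lambda^{\alpha+5},\qquad\eta=D^{-2}\lambda^{-3},\qquad\kappa=4\alpha+21 .$$

Let $Q$ be the square of side $3D$ centered at the origin, and $Q^\circ$ its central square of side $D$. With probability $1-o(1)$, the disorder has three properties.

(a) For every multiple $\mu$ of $E$ in $[-0.9,0.9]$, there is a cascade whose disc of radius $R$ lies in $Q^\circ$. Indeed, there are $O(\lambda^2)$ levels, and each has at least $cD^2/\lambda^2$ independent trials.

(b) Every bond of length at most $R$ touching $Q$ has $|\phi_i-\phi_j|>\eta$. The failure probability is at most $CD^2\lambda^2\eta=C/\lambda$.

(c) $Q$ contains no path of $k=\lceil\lambda^3\rceil$ steps, each of length at most $R$, along which $\phi$ is monotone. The mean number of such paths is at most $CD^2(CR^2)^k/(k+1)!=o(1)$.

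*The initial state.* Let $m$ be the probability that a site is misplaced with $|\varepsilon|>E$. If $m>1/(100|Q|)$ we are done, so assume otherwise.

A site with $|\phi_i|<0.8$ and $|V_i|>0.9$ is either counted in $m$ or has $S_iV_i<0$. Lemma 1(b) therefore gives

$$\Pr(|V_0|\le0.9)\ge0.8-\tfrac12-m-CU .$$

Since $CU\lambda D\le E$, Lemma 1(a) gives

$$|V_i-V_0|\le E\quad\text{for all }i\in Q,\tag{S4}$$

except with probability $CD^2\gamma^{10}$.

Thus, with probability at least $1/5$, all of the following hold at time $0$: properties (a)–(c), Eq. (S4), $|V_0|\le0.9$, and no site of $Q$ is misplaced with $|\varepsilon|>E$. Condition on such a sample and initial state. Choose a level $\mu$ with $|\mu+V_0|\le E$, and a cascade for it. Then in $Q$,

$$\text{all electrons have }\phi\le\mu+3E,\qquad\text{all holes have }\phi\ge\mu-3E .\tag{S5}$$

*One photon.* Give each ordered pair a photon clock of rate $\gamma K$ and a phonon clock of rate $K$. Each phonon ring carries a uniform mark $u\in[0,1]$, and is accepted if $u\le e^{-\Delta E/T}$.

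Call a ring *exceptional* if it is a photon ring, is longer than $R$, or has $u\le\gamma$. The exceptional and ordinary rings are independent Poisson processes. Exceptional rings touching $Q$ have total rate at most $CD^2\gamma$.

Put $\tau=1/(\gamma D^2)$. With probability at least $cD^{-2}$, exactly one exceptional ring touches $Q$ during $[0,\tau]$, and it is the photon ring $b_0\to a_0$. Condition on this as well.

By Lemma 1(a) and stationarity, the unconditional probability that a ring touching $Q$ finds its bond irregular is at most $CD^2\tau\gamma^{10}\le C\gamma^9$. We discard this event and subtract its probability at the end.

The right side of Eq. (8) is at most $\eta/2$, and $T\le\eta/2\lambda$. By (b), an ordinary ring touching $Q$ is then accepted exactly when it goes downward in $\phi$.

*No stray carriers.* Follow electrons and holes individually, each hop exchanging one of each. Apart from the photon hop, electrons in $Q$ only lower their $\phi$, and holes only raise theirs. By (c), no carrier from outside $Q$ can reach $Q^\circ$, since $D\gg\lambda^3R$.

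So Eq. (S5) persists in $Q^\circ$ for all carriers except the pair moved by the photon. In particular, the photon finds $b_0$ occupied and $a_0$ empty, because all cascade sites have $|\phi-\mu|\ge4E$.

*Survival of the pair.* Suppose the excited electron is at $a_k$ and its hole is at a $b$-site. By Eq. (S5) and the definition of a cascade, the only empty sites of lower $\phi$ within $0.9\ell_k$ are sites $a_l$ with $l>k$.

The electron therefore follows the ordinary rings to such sites, unless a ring of length at least $0.9\ell_k$ out of $a_k$ comes first. Count any such longer ring as a failure. Treat the hole symmetrically, using rings into $b_k$. These failure events are defined by the ordinary clocks alone.

For $k<M$, the forward rate is at least $\frac12K(0.55\ell_k)$, and the failure rate is at most $C\ell_kK(0.9\ell_k)$. The failure probabilities of these stages sum to at most

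$$\sum_kC\ell_ke^{-0.7\ell_k/\xi}\le\tfrac18$$

when $\ell_0$ is large. At the last site the failure probability is at most $C\tau\lambda\gamma^{1.08}=o(1)$. With probability at least $\frac12$, neither carrier fails before time $\tau$.

*Conclusion.* In that case, at time $\tau$ some $a_k$ is occupied and some $b_l$ is empty, with $\phi(a_k)-\phi(b_l)\ge8E$. Equation (S4) also holds at time $\tau$, except with unconditional probability $CD^2\gamma^{10}$. Then $\varepsilon(a_k)-\varepsilon(b_l)\ge6E$, so at least one of the two sites is misplaced with $|\varepsilon|>E$.

The process is stationary, so a union bound over $Q$ at time $\tau$ gives

$$|Q|\,m\ge\tfrac15\cdot cD^{-2}\cdot\tfrac12-C\gamma^9-CD^2\gamma^{10}.$$

Therefore $m\ge cD^{-4}\ge\lambda^{-\kappa}$. ∎
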